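\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\bA}{{\mathbf A}}
\newcommand{\Eb}{{\mathbb E}}
\newcommand{\Nb}{{\mathbb N}}
\newcommand{\Pb}{{\mathbb P}}
\newcommand{\Zb}{{\mathbb Z}}
\newcommand{\hnv}{h^{\rm nv}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{Naive Entropy and Chaos along Subsets of a Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
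We determine the subsets of a countable group along which every action with positive naive entropy is Li-Yorke chaotic. They are characterized by a Ramsey property for sets of positive upper Banach density, and the same subsets arise for untameness. Every infinite subset of an amenable group has this property. So does every infinite subset of a certain infinite Kazhdan group, while some torsion group has an infinite subset without it.
\end{abstract}

\maketitle

\section{Introduction}

Consider a continuous action of a countably infinite group $\Gamma$ on a compact metrizable space $X$ with a compatible metric $\rho$. Following Burton \cite{Burton}, its {\it naive entropy} is
$$\hnv(\Gamma\curvearrowright X)=\sup_{\cU}\inf_F\frac{1}{|F|}\log N(\cU^F).$$
Here $\cU$ is a finite open cover of $X$, $F$ is a nonempty finite subset of $\Gamma$, $\cU^F=\bigvee_{s\in F}s^{-1}\cU$, and $N$ denotes the least size of a subcover. For amenable $\Gamma$ this is the usual topological entropy \cite[Theorem 6.8]{DFR}.

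Let $S\subseteq\Gamma$ be infinite. The action is {\it Li-Yorke chaotic along $S$} if $X$ has an uncountable subset in which all distinct $x,y$ satisfy
$$\liminf_{S\ni s\to\infty}\rho(sx,sy)=0\quad\text{and}\quad\limsup_{S\ni s\to\infty}\rho(sx,sy)>0.$$
It is {\it untame along $S$} if, for some real-valued $f\in C(X)$ and some injective sequence $(s_n)$ in $S$, the sequence $(f\circ s_n)$ is equivalent to the unit vector basis of $\ell^1$. For $S=\Gamma$ these are the usual notions.

That positive entropy implies Li-Yorke chaos is due to Blanchard, Glasner, Kolyada and Maass for single maps \cite{BGKM}, and to Kerr and Li for amenable and sofic groups \cite{KL07,KL13}. Li and Rong proved for every $\Gamma$ that positive naive entropy implies Li-Yorke chaos and untameness along $\Gamma$ \cite[Theorems 1.1 and 1.3]{LR}. For amenable $\Gamma$, Huang, Li and Ye obtained Li-Yorke chaos along every infinite $S$ \cite{HLY}, and Garc\'ia-Ramos and Li asked whether this holds for all groups \cite[Question 5.28]{GL}. Liu \cite{Liu} recently proved chaos along every infinite $S$ under the hypothesis of positive sofic entropy, or of an essentially free invariant measure of positive Rokhlin entropy. He also showed that the answer for naive entropy is negative: over the free product of infinitely many copies of $\Zb/2\Zb$ there is a subshift with positive naive entropy in which all points converge to a fixed point along the generators \cite[Theorem 1.4]{Liu}.

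Thus the theorem of Li and Rong extends to some sets $S$ and not to others. We find exactly which. The {\it upper Banach density} of $B\subseteq\Gamma$ is
$$d^*(B)=\inf_F\sup_{t\in\Gamma}\frac{|B\cap Ft|}{|F|},$$
with $F$ as above. This formula, familiar for amenable groups \cite{DHZ}, makes sense for any $\Gamma$.

\begin{definition}\label{D-unavoidable}
An infinite set $S\subseteq\Gamma$ is {\it unavoidable} if for every $B\subseteq\Gamma$ with $d^*(B)>0$ there are injective sequences $(s_i)$ in $S$ and $(t_j)$ in $\Gamma$ such that $s_it_j\in B$ whenever $i\le j$. Otherwise $S$ is {\it avoidable}.
\end{definition}

\begin{theorem}\label{T-main}
For any countably infinite group $\Gamma$ and any infinite $S\subseteq\Gamma$, the following are equivalent:
\begin{enumerate}
\item $S$ is unavoidable;
\item every action of $\Gamma$ with positive naive entropy is Li-Yorke chaotic along $S$;
\item every action of $\Gamma$ with positive naive entropy is untame along $S$;
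\item every action of $\Gamma$ with positive naive entropy has two points $x,y$ with $\limsup_{S\ni s\to\infty}\rho(sx,sy)>0$;
\item for every action $\Gamma\curvearrowright X$ with positive naive entropy and every $k\ge2$, there are a Cantor set $Z\subseteq X$ and a $k$-element set $W\subseteq X$ such that every continuous $f:Z\to W$ satisfies
\begin{equation}\label{E-chaos}
\liminf_{S\ni s\to\infty}\ \max_{z\in Z}\rho(sz,f(z))=0.
\end{equation}
\end{enumerate}
\end{theorem}

In (5) the distances between the points of $W$ can be bounded below independently of $S$. When $S$ is avoidable, we construct a subshift with positive naive entropy whose points all converge along $S$ to one fixed point.

The construction of Li and Rong translates and conjugates the times at each step, so it does not stay inside $S$. The proofs in \cite{HLY,Liu} use an invariant measure and a Pinsker factor, whereas our actions may have no invariant measure. Instead we reveal the orbit of a random point at sparse random times, with finer resolution at sparser times. Most of an independence set remains almost unpredictable after this. The property of remaining unpredictable passes to subsets, translates and limits, and this allows us to move it into $S$.

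The next theorem gives ways to decide whether a set is unavoidable. Denote by $\lambda$ the left regular representation of $\Gamma$, and by $C^*_r(\Gamma)$ the $C^*$-algebra it generates. Call $S$ a {\it Littlewood set} (an $L$-set in \cite{Pisier}) if there is a $C\in\Nb$ such that
\begin{equation}\label{E-Littlewood}
|\{(s,t)\in S\times T:st\in F\}|\le C(|T|+|F|)
\end{equation}
for all finite $T,F\subseteq\Gamma$.

\begin{theorem}\label{T-tests}
Let $S\subseteq\Gamma$ be infinite.
\begin{enumerate}
\item If for some injective sequence $(a_n)$ the set $S$ contains all products $a_{n_r}\cdots a_{n_1}$ with $r\ge1$ and $n_1<\dots<n_r$, then $S$ is unavoidable. In particular, $\Gamma$ is unavoidable.
\item If $\lambda(s)$ does not tend to $0$ weakly in the Banach space $C^*_r(\Gamma)$ as $S\ni s\to\infty$, then $S$ is unavoidable. In particular, this holds if $S$ has infinite intersection with a coset of an amenable subgroup.
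\item If $S$ is a Littlewood set, then $S$ is avoidable.
\end{enumerate}
\end{theorem}

Combined with Theorem~\ref{T-main}, the three parts contain respectively the two theorems of Li and Rong quoted above, the theorem of Huang, Li and Ye, and Liu's counterexample.

The question of Garc\'ia-Ramos and Li has a positive answer for a given group exactly when all its infinite subsets are unavoidable. A free basis of a subgroup is a Littlewood set, so the answer is negative for every group containing a nonabelian free group. By the Tits alternative, the answer for a linear group is therefore positive if and only if the group is amenable. In general, neither amenability nor the absence of free subgroups is the dividing line.

\begin{theorem}\label{T-groups}
\begin{enumerate}
\item There is an infinite group with Kazhdan's property {\rm(T)} all of whose actions with positive naive entropy are Li-Yorke chaotic along every infinite subset.
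\item There is a countable residually finite torsion group having an action with positive naive entropy which is not Li-Yorke chaotic along some infinite subset.
\end{enumerate}
\end{theorem}

The {\it naive entropy} of an invariant probability measure $\mu$ is $\sup_\cP\inf_F H_\mu(\cP^F)/|F|$, where $\cP$ runs over finite Borel partitions \cite{Burton}. Our last result shows that it cannot replace Rokhlin entropy in Liu's theorem.

\begin{theorem}\label{T-measure}
Suppose that an infinite set $S\subseteq\Gamma$ freely generates a free subgroup. Then $\Gamma$ acts by automorphisms on a compact metrizable abelian group $X$ so that the Haar measure is essentially free and has positive naive entropy, while $\liminf_{S\ni s\to\infty}\rho(sx,sy)>0$ for all distinct $x,y\in X$.
\end{theorem}

Section~\ref{S-classes} reformulates unavoidability. Section~\ref{S-mixing} contains the main construction, and Theorem~\ref{T-main} is deduced in Section~\ref{S-chaos}. Theorems~\ref{T-tests}, \ref{T-groups} and \ref{T-measure} are proved in Sections~\ref{S-tests}, \ref{S-groups} and \ref{S-measure}.

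All actions are continuous actions on nonempty compact metrizable spaces. We write $e$ for the identity of $\Gamma$, $[k]$ for $\{1,\dots,k\}$, and $M(X)$ for the weak$^*$ compact space of Borel probability measures on $X$. Logarithms are natural.

\section{Unavoidable Sets and Dense Classes}\label{S-classes}

In this section we restate Definition~\ref{D-unavoidable} in terms of families of sets, and recall what we need from \cite{LR}. Subsets of $\Gamma$ are identified with points of $\{0,1\}^\Gamma$.

\begin{definition}
A {\it class} is a nonempty closed set $\cI\subseteq\{0,1\}^\Gamma$ which is stable under taking subsets and right translates. It is {\it $q$-dense} if every finite $F\subseteq\Gamma$ has a subset $J\in\cI$ with $|J|\ge q|F|$, and {\it dense} if it is $q$-dense for some $q>0$. It {\it avoids} $S$ if no infinite subset of $S$ belongs to it.
\end{definition}

A family which is stable under taking subsets is closed if and only if it contains every set whose finite subsets all belong to it. Finite unions of classes are classes.

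\begin{lemma}\label{L-classes}
For an infinite $S\subseteq\Gamma$ the following are equivalent:
\begin{enumerate}
\item $S$ is avoidable;
\item some dense class avoids $S$;
\item for every $\varepsilon\in(0,1)$, some $(1-\varepsilon)$-dense class avoids $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1)$\Rightarrow$(2). Take $B$ for which the condition in Definition~\ref{D-unavoidable} fails, and take $0<q<d^*(B)$. Let $\cI$ consist of the sets $J$ such that each finite $K\subseteq J$ satisfies $Kt\subseteq B$ for infinitely many $t$. This is a class, and it avoids $S$ by the choice of $B$.

Let $F$ be finite and nonempty. Suppose that only $r<\infty$ elements $t$ satisfy $|B\cap Ft|\ge q|F|$. If $F'$ is a union of $n$ disjoint right translates of $F$, then $|B\cap F't|\le(r+qn)|F|$ for all $t$. Hence $d^*(B)\le q+r/n$, which is false for large $n$. So there are infinitely many such $t$, and infinitely many of them give the same set $F\cap Bt^{-1}$. This set lies in $\cI$. Thus $\cI$ is $q$-dense.

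(2)$\Rightarrow$(1). Let $\cI$ be a $q$-dense class avoiding $S$, with $q>0$. List the nonempty finite subsets of $\Gamma$ as $F_1,F_2,\dots$, and choose $J_n\subseteq F_n$ in $\cI$ with $|J_n|\ge q|F_n|$. Take finite sets $\{e\}\subseteq K_1\subseteq K_2\subseteq\cdots$ with union $\Gamma$. Choose $g_n\in\Gamma$ inductively so that $K_nJ_ng_n$ is disjoint from $J_mg_m$ for all $m<n$. Then $B=\bigcup_nJ_ng_n$ has $d^*(B)\ge q$.

Suppose that $(s_i)$ and $(t_j)$ are as in Definition~\ref{D-unavoidable}. Fix $r$, and take $N$ such that $s_is_{i'}^{-1}\in K_N$ for all $i,i'\le r$. For large $j$, the points $s_1t_j,\dots,s_rt_j$ lie in $B$ and outside the finite set $\bigcup_{n<N}J_ng_n$. By the choice of the $g_n$, they then lie in a single $J_ng_n$. So $\{s_1,\dots,s_r\}\in\cI$ for all $r$. Hence $\{s_i:i\in\Nb\}\in\cI$, a contradiction.

(2)$\Rightarrow$(3). If a $q$-dense class avoids $S$, the unions of $r$ of its members form a class avoiding $S$. Extracting members from a finite set $r$ times in succession shows that this class is $(1-(1-q)^r)$-dense.

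(3)$\Rightarrow$(2) is immediate.
\end{proof}

A set $J\subseteq\Gamma$ is an {\it independence set} for a tuple $\bA=(A_1,\dots,A_k)$ of subsets of $X$ if $\bigcap_{s\in K}s^{-1}A_{\omega(s)}\ne\emptyset$ for all nonempty finite $K\subseteq J$ and all $\omega\in[k]^K$ \cite{KL07}. The independence sets for $\bA$ form a class. A finite family $\cA$ of tuples has {\it positive independence density} \cite[Definition 2.2]{LR} if the union of these classes over $\bA\in\cA$ is dense.

\begin{lemma}[Li and Rong]\label{L-LR}
If $\hnv(\Gamma\curvearrowright X)>0$ and $k\ge2$, then there is a finite family of $k$-tuples with positive independence density, each consisting of pairwise disjoint closed subsets of $X$.
\end{lemma}

\begin{proof}
The case $k=2$ is part of \cite[Theorem 2.5]{LR}. By \cite[Lemma 3.2]{LR}, if a finite family $\cA$ has positive independence density, then so does some finite family of tuples of the form $(s^{-1}A_i\cap t^{-1}A_j)_{i,j}$ with $(A_i)_i\in\cA$ and $s\ne t$. This squares the length and keeps the entries closed and pairwise disjoint. Iterate, and discard surplus entries.
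\end{proof}

\section{Independence Sets and Mixing}\label{S-mixing}

In this section we prove Proposition~\ref{P-mixing}. Its conclusion is mixing in the sense of R\'enyi \cite{Renyi}, for measures which need not be invariant.

\begin{proposition}\label{P-mixing}
Let $k\ge2$, and let $\bA=(A_1,\dots,A_k)$ consist of pairwise disjoint closed subsets of $X$. There is a class $\cI_\bA$ with the following properties.
\begin{enumerate}
\item Every finite independence set $J$ for $\bA$ has a subset in $\cI_\bA$ of size at least $|J|/2$.
\item For every infinite $J\in\cI_\bA$ there are an injective sequence $(s_n)$ in $J$ and $\nu,\theta\in M(X)$ such that $\theta(A_i)>0$ for all $i\in[k]$, and
\begin{equation}\label{E-mixing}
\lim_{n\to\infty}\int f(x)g(s_nx)\,d\nu(x)=\int f\,d\nu\int g\,d\theta\qquad(f,g\in C(X)).
\end{equation}
\end{enumerate}
\end{proposition}

We may assume that $X$ is zero-dimensional. Indeed, take a continuous surjection $\phi$ from the Cantor set $C$ onto $X$, and let
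$$\widetilde X=\{c\in C^\Gamma:\phi(c_g)=g\phi(c_e)\text{ for all }g\in\Gamma\},\qquad (sc)_g=c_{gs}.$$
Then $c\mapsto\phi(c_e)$ is a factor map onto $X$. The preimage of $\bA$ has the same independence sets as $\bA$, and measures as in (2) push forward to $X$. We may also assume that each $A_i$ is nonempty, since otherwise $\cI_\bA=\{\emptyset\}$ works.

Put $A=\bigcup_iA_i$. Fix a clopen partition $\cP=\{P_1,\dots,P_k\}$ with $A_i\subseteq P_i$, and finite clopen partitions $\cQ_1,\cQ_2,\dots$ with mesh tending to $0$. Choose $p_m\in(0,1)$ such that
\begin{equation}\label{E-sparse}
\sum_{m=1}^\infty p_m\log|\cQ_m|\le\frac1{2k}.
\end{equation}
Let $D_1,D_2,\dots$ be random subsets of $\Gamma$ such that the events $s\in D_m$, for $s\in\Gamma$ and $m\in\Nb$, are independent and have probability $p_m$. In this section $\Pb$ and $\Eb$ refer to these sets.

For $J\subseteq\Gamma$, let $\cD_J$ be the random $\sigma$-algebra on $X$ generated by the partitions $s^{-1}\cQ_m$ with $m\in\Nb$ and $s\in D_m\cap J$. For $\mu\in M(X)$ and $t\in\Gamma$ put
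$$\Phi(\mu,t,J)=\Eb\,H_\mu(t^{-1}\cP\mid\cD_J).$$
By martingale convergence the integrand is a decreasing limit of entropies conditioned on finite partitions. In particular it is measurable, and
\begin{equation}\label{E-inf}
\Phi(\mu,t,J)=\inf_{M,K}\ \Eb\,H_\mu\Big(t^{-1}\cP\ \Big|\ \bigvee_{m\le M}\cQ_m^{D_m\cap K}\Big),
\end{equation}
where $M\in\Nb$ and $K$ runs over the finite subsets of $J$. Since all these partitions are clopen, $\Phi$ is upper semicontinuous in $\mu$.

\begin{definition}
A measure $\mu\in M(X)$ is a {\it witness} for $J\subseteq\Gamma$ if
$$\mu(t^{-1}A)=1\quad\text{and}\quad\Phi(\mu,t,J)\ge\log k-\frac1k\qquad\text{for all }t\in J.$$
We let $\cI_\bA$ be the family of sets which have a witness.
\end{definition}

\begin{lemma}\label{L-class}
$\cI_\bA$ is a class, and it satisfies Proposition~\ref{P-mixing}(1).
\end{lemma}

\begin{proof}
The witnesses for $J$ form a closed subset of $M(X)$. By \eqref{E-inf}, $\mu$ is a witness for $J$ if and only if it is a witness for every finite subset of $J$. So $\cI_\bA$ is stable under taking subsets, and it is closed by the compactness of $M(X)$. The law of $(D_m)$ is invariant under right translation, so $\Phi(g^{-1}\mu,tg,Jg)=\Phi(\mu,t,J)$ for all $g\in\Gamma$. Thus $\cI_\bA$ is a class.

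Let $J$ be a nonempty finite independence set for $\bA$. For each $\omega\in[k]^J$ pick a point in $\bigcap_{t\in J}t^{-1}A_{\omega(t)}$, and let $\mu$ be the uniform measure on these points. Then $\mu(t^{-1}A)=1$ for $t\in J$, and $H_\mu(\cP^J)=|J|\log k$. Every finite partition $\cQ$ satisfies
$$\sum_{t\in J}H_\mu(t^{-1}\cP\mid\cQ)\ge H_\mu(\cP^J\mid\cQ)\ge|J|\log k-\log|\cQ|.$$
Apply this to $\cQ=\bigvee_{m\le M}\cQ_m^{D_m\cap J}$, take expectations, and let $M\to\infty$. By \eqref{E-sparse},
$$\sum_{t\in J}\big(\log k-\Phi(\mu,t,J)\big)\le\frac{|J|}{2k}.$$
The terms are nonnegative, so the set $J'$ of those $t\in J$ whose term is at most $1/k$ has $|J'|\ge|J|/2$. Since $\Phi(\mu,t,J')\ge\Phi(\mu,t,J)$, the measure $\mu$ is a witness for $J'$.
\end{proof}

The next lemma uses the classical fact that conditioning on a tail $\sigma$-algebra produces asymptotic independence.

\begin{lemma}\label{L-tail}
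$\cI_\bA$ satisfies Proposition~\ref{P-mixing}(2).
\end{lemma}

\begin{proof}
Let $\mu$ be a witness for an infinite set $J$. Partition $J$ into infinite sets $J_1,J_2,\dots$, and enumerate each of them. Let $d_m$ be the first element of $J_m$ which lies in $D_m$; it exists almost surely. The $d_m$ are distinct and are independent random variables. Let $\cT_n$ be the $\sigma$-algebra generated by the partitions $d_m^{-1}\cQ_m$ for $m\ge n$. Then $\cT_{n+1}\subseteq\cD_J$, and $\cT_{n+1}$ is determined by $(d_m)_{m>n}$, which is independent of $d_n$. Therefore
$$\Eb\,H_\mu(d_n^{-1}\cP\mid\cT_{n+1})=\sum_{t\in J}\Pb(d_n=t)\,\Eb\,H_\mu(t^{-1}\cP\mid\cT_{n+1})\ge\log k-\frac1k.$$
These entropies are at most $\log k$, and $\log k-1/k>\log(k-1)$. By the reverse Fatou lemma, some realization of $(d_n)$ satisfies
$$\limsup_{n\to\infty}H_\mu(d_n^{-1}\cP\mid\cT_{n+1})>\log(k-1).$$
We fix this realization from now on.

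Put $\cT=\bigcap_n\cT_n$, and let $x\mapsto\mu_x$ be a regular conditional distribution of $\mu$ given $\cT$. Then
$$\int H_{\mu_x}(d_n^{-1}\cP)\,d\mu(x)=H_\mu(d_n^{-1}\cP\mid\cT)\ge H_\mu(d_n^{-1}\cP\mid\cT_{n+1}).$$
By the reverse Fatou lemma again, the set of $x$ satisfying
\begin{equation}\label{E-fiber}
\limsup_{n\to\infty}H_{\mu_x}(d_n^{-1}\cP)>\log(k-1)
\end{equation}
has positive $\mu$-measure.

Let $U,V\subseteq X$ be clopen, and put $\xi_n=E_\mu(1_U\mid\cT_n)-E_\mu(1_U\mid\cT)$. For large $n$ the set $V$ is a union of atoms of $\cQ_n$, so $d_n^{-1}V\in\cT_n$. For such $n$ and almost every $x$,
$$\mu_x(U\cap d_n^{-1}V)-\mu_x(U)\mu_x(d_n^{-1}V)=E_\mu(\xi_n1_{d_n^{-1}V}\mid\cT)(x).$$
We have $|\xi_n|\le1$, and $\xi_n\to0$ almost everywhere by reverse martingale convergence. Dominated convergence for conditional expectations gives, for almost every $x$,
\begin{equation}\label{E-independent}
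\mu_x(U\cap d_n^{-1}V)-\mu_x(U)\mu_x(d_n^{-1}V)\to0.
\end{equation}

There are only countably many clopen sets. So we can choose $x$ such that \eqref{E-fiber} holds, \eqref{E-independent} holds for all clopen $U$ and $V$, and $\mu_x(d_n^{-1}A)=1$ for all $n$. Put $\nu=\mu_x$. Take a subsequence $(s_n)$ of $(d_n)$ along which the upper limit in \eqref{E-fiber} is attained and $s_n\nu$ converges to some $\theta\in M(X)$. Then $H_\theta(\cP)>\log(k-1)$, so $\theta(P_i)>0$ for every $i$. Since $A$ is closed, $\theta(A)=1$, and hence $\theta(A_i)=\theta(P_i)>0$. Finally, \eqref{E-independent} gives \eqref{E-mixing} for indicators of clopen sets, and these span a dense subspace of $C(X)$.
\end{proof}

Lemmas~\ref{L-class} and \ref{L-tail} together prove Proposition~\ref{P-mixing}.

\section{Unavoidable Sets, Li-Yorke Chaos and Tameness}\label{S-chaos}

In this section we prove Theorem~\ref{T-main}. We begin with a local form of its positive half.

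\begin{theorem}\label{T-local}
Let $S\subseteq\Gamma$ be unavoidable and $k\ge2$. Let $\cA$ be a finite family of $k$-tuples of pairwise disjoint closed subsets of $X$, with positive independence density.
\begin{enumerate}
\item Some $\bA\in\cA$ has an infinite independence set contained in $S$.
\item There are $(A_1,\dots,A_k)\in\cA$, points $w_i\in A_i$, and a Cantor set $Z\subseteq X$ such that \eqref{E-chaos} holds for every continuous $f:Z\to\{w_1,\dots,w_k\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) is Lemma~\ref{L-classes} applied to the class of sets which are independence sets for some member of $\cA$.

For (2), the class $\bigcup_{\bA\in\cA}\cI_\bA$ is dense by Proposition~\ref{P-mixing}(1). By Lemma~\ref{L-classes}, some $\cI_\bA$ contains an infinite subset of $S$. Take $(s_n)$ in this subset and $\nu,\theta$ as in Proposition~\ref{P-mixing}(2). Pick $w_i\in A_i\cap\supp\theta$, and put $W=\{w_1,\dots,w_k\}$. Applying \eqref{E-mixing} to nonnegative functions supported in $U$ and $V$ gives the following:
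\begin{itemize}
\item[$(*)$] if $U$ is open with $\nu(U)>0$, and $V$ is open and meets $W$, then $\nu(U\cap s_n^{-1}V)>0$ for all large $n$.
\end{itemize}

We construct open sets $U_\sigma$ of positive $\nu$-measure, indexed by finite binary words $\sigma$, starting with $U_\emptyset=X$. Suppose that they are defined for words of length $j-1$. Applying $(*)$ to disjoint neighborhoods of $w_1$ and $w_2$, we find in each of them two disjoint open subsets of positive measure. These are our first candidates for the sets $U_\sigma$, $\sigma\in\{0,1\}^j$.

Now treat the finitely many maps $\gamma:\{0,1\}^j\to W$ one after another. For each $\gamma$, use $(*)$ to choose $n\ge j$ such that all the sets
$$\{x\in U_\sigma:\rho(s_nx,\gamma(\sigma))<1/j\},\qquad\sigma\in\{0,1\}^j,$$
have positive measure, and replace each $U_\sigma$ by the displayed subset. At the end, replace each $U_\sigma$ by an open set of positive measure and diameter at most $1/j$ whose closure it contains.

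The set $Z=\bigcap_j\bigcup_{\sigma\in\{0,1\}^j}\overline{U_\sigma}$ is a Cantor set. Let $f:Z\to W$ be continuous. For all large $j$, it is constant on $Z\cap\overline{U_\sigma}$ for each $\sigma\in\{0,1\}^j$. Hence $\max_{z\in Z}\rho(s_nz,f(z))\le1/j$ for some $n\ge j$. This proves \eqref{E-chaos}.
\end{proof}

For the converse we use a hereditary subshift, as Liu does for his example \cite[Theorem 1.4]{Liu}. Let $\Gamma$ act on $\{0,1\}^\Gamma$ by $s\cdot J=Js^{-1}$. Every class is then a subshift, and $\emptyset$ is a fixed point.

\begin{proposition}\label{P-subshift}
If $S$ is avoidable, there is a class $X$ with $\hnv(\Gamma\curvearrowright X)>0$ such that $s\cdot J\to\emptyset$ as $S\ni s\to\infty$, for every $J\in X$.
\end{proposition}

\begin{proof}
Write $\Gamma=\{g_1,g_2,\dots\}$. By Lemma~\ref{L-classes} there are $(1-2^{-n-1})$-dense classes $\cI_n$ avoiding $S$. Consider the class
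$$X=\{J\subseteq\Gamma:g_n^{-1}J\in\cI_n\text{ for all }n\}.$$
Given a finite $F$, choose $J_n\subseteq F$ with $g_n^{-1}J_n\in\cI_n$ and $|F\setminus J_n|\le2^{-n-1}|F|$. Then $\bigcap_nJ_n$ has at least $|F|/2$ elements, and all its subsets lie in $X$. So the clopen partition $\cU$ of $X$ given by the coordinate $e$ satisfies $N(\cU^F)\ge2^{|F|/2}$. Thus the naive entropy is positive.

For $J\in X$ and $n\in\Nb$, the set $\{s\in S:g_n\in s\cdot J\}=S\cap g_n^{-1}J$ belongs to $\cI_n$, and is therefore finite. This is the asserted convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-main}]
Assume (1), and consider an action with positive naive entropy. Lemma~\ref{L-LR} and Theorem~\ref{T-local}(2) give (5). Since the family $\cA$ is finite and does not depend on $S$, the points of $W$ are separated by a constant independent of $S$.

Theorem~\ref{T-local}(1) gives disjoint closed sets $A_1,A_2$ with an infinite independence set $\{s_1,s_2,\dots\}\subseteq S$. Take a continuous $f:X\to[-1,1]$ equal to $1$ on $A_1$ and to $-1$ on $A_2$. Then $\|\sum_nc_nf\circ s_n\|=\sum_n|c_n|$ for every finitely supported real sequence $(c_n)$. So (3) holds.

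To get (2) from (5), take distinct $x,y\in Z$ and apply \eqref{E-chaos} to a constant map and to a map separating $x$ from $y$. Clearly (2) implies (4).

If (1) fails, the action in Proposition~\ref{P-subshift} violates (4). It also violates (3). Indeed, for any $f\in C(X)$ and any injective sequence $(s_n)$ in $S$, the functions $f\circ s_n$ converge pointwise to a constant. Hence they converge weakly, which the unit vector basis of $\ell^1$ does not.
\end{proof}

\section{Criteria for Unavoidability}\label{S-tests}

In this section we prove Theorem~\ref{T-tests}. We need the following form of Pt\'ak's lemma \cite{Ptak}.

\begin{lemma}\label{L-Ptak}
Let $\cI$ be a class, and let $E_1,E_2,\dots$ be finite subsets of $\Gamma$ such that each member of $\cI$ meets only finitely many $E_m$. For every $\varepsilon>0$ there is a probability vector $(c_1,\dots,c_n)$ such that
$$\sum_{m\le n,\ J\cap E_m\ne\emptyset}c_m\le\varepsilon\qquad\text{for all }J\in\cI.$$
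\end{lemma}

\begin{proof}
The indicators of the clopen sets $\{J\in\cI:J\cap E_m\ne\emptyset\}$ tend to $0$ pointwise, hence weakly in $C(\cI)$. By Mazur's theorem, some convex combination of them has norm at most $\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-tests}(1)]
Passing to a subsequence, we may assume that $a_n$ is not a product of at most $2n$ elements of $\{a_1^{\pm1},\dots,a_{n-1}^{\pm1}\}$. Split $(a_n)$ into consecutive blocks $P_1,Q_1,P_2,Q_2,\dots$ with $|P_m|=3$ and $|Q_m|=3^m$. The finite sets $E_m=Q_mP_m\cdots P_1$ lie in $S$, and they are pairwise disjoint by our assumption.

Moreover, for fixed $n$, distinct words
\begin{equation}\label{E-words}
b\,p_{m+1}^{-1}\cdots p_n^{-1}\qquad(m\le n,\ b\in Q_m,\ p_i\in P_i)
\end{equation}
represent distinct elements. Otherwise, after canceling the common right end of two such words, we would have a relation in which the letter of largest index occurs exactly once. This contradicts our assumption.

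Suppose that a $q$-dense class $\cI$ avoids $S$, with $q>0$. Take $(c_1,\dots,c_n)$ from Lemma~\ref{L-Ptak} with $\varepsilon=q/4$. Choose $Q_m'\subseteq Q_m$ with $|Q_m'|=\lfloor3^mc_m\rfloor$, and put
$$F_m=Q_m'P_{m+1}^{-1}\cdots P_n^{-1},\qquad F=\bigcup_{m\le n}F_m.$$
Since the elements \eqref{E-words} are distinct, $|F|\ge3^n\sum_{m\le n}(c_m-3^{-m})\ge3^n/2$. Take $J\subseteq F$ in $\cI$ with $|J|\ge q3^n/2$.

Let $t=p_1^{-1}\cdots p_n^{-1}$, with the $p_i\in P_i$ independent and uniform. Then $E_mt$ contains $Q_m'p_{m+1}^{-1}\cdots p_n^{-1}$. The sets of this form partition $F_m$ into $3^{n-m}$ equally likely pieces, each with at most $3^mc_m$ elements. Consequently
$$c_m\,\Pb(J\cap E_mt\ne\emptyset)\ge3^{-n}|J\cap F_m|.$$
Summing over $m$, we find $t$ such that the indices $m$ with $Jt^{-1}\cap E_m\ne\emptyset$ have total weight at least $q/2$. As $Jt^{-1}\in\cI$, this contradicts the choice of $(c_m)$. So $S$ is unavoidable by Lemma~\ref{L-classes}.
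\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-tests}(2)]
If $\lambda(s)$ does not tend weakly to $0$, there are an injective sequence $(s_m)$ in $S$ and a bounded functional $\psi$ with $\inf_m\operatorname{Re}\psi(\lambda(s_m))>0$. Then the convex combinations of the $\lambda(s_m)$ have norms bounded away from $0$. We show that this is impossible if $S$ is avoidable.

Let $\varepsilon\in(0,1)$, and take a $(1-\varepsilon)$-dense class $\cI$ avoiding $S$. Apply Lemma~\ref{L-Ptak} with $E_m=\{s_m\}$, and let $\kappa(y,t)=\sum_{m:\,s_mt=y}c_m$ be the matrix of $\sum_mc_m\lambda(s_m)$. Its rows and columns sum to $1$. Given finite $F,T\subseteq\Gamma$, take $J\subseteq F$ in $\cI$ with $|F\setminus J|\le\varepsilon|F|$. Since $Jt^{-1}\in\cI$, we have $\sum_{y\in J}\kappa(y,t)\le\varepsilon$ for every $t$. Hence
\begin{equation}\label{E-sets}
\sum_{y\in F,\ t\in T}\kappa(y,t)\le\varepsilon(|T|+|F|).
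\end{equation}

Let $f,g$ be nonnegative finitely supported unit vectors in $\ell^2(\Gamma)$. Apply \eqref{E-sets} to $T=\{f^2>u\}$ and $F=\{g^2>u\}$, and integrate over $u>0$. This gives
$$\sum_{y,t}\kappa(y,t)\min(f(t)^2,g(y)^2)\le2\varepsilon.$$
The same sum with $\max$ in place of $\min$ is at most $2$. For $a,b\ge0$ one has
$$2ab\le\varepsilon^{1/2}\max(a^2,b^2)+\varepsilon^{-1/2}\min(a^2,b^2).$$
Thus $\sum_{y,t}\kappa(y,t)f(t)g(y)\le2\sqrt\varepsilon$, and so $\|\sum_mc_m\lambda(s_m)\|\le2\sqrt\varepsilon$. As $\varepsilon$ is arbitrary, the first assertion follows.

If $H$ is an amenable subgroup, its trivial character is bounded on $C^*_r(H)\subseteq C^*_r(\Gamma)$. Extending and translating it, we obtain a bounded functional equal to $1$ on any given coset of $H$. This gives the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-tests}(3)]
Write $S=\{s_1,s_2,\dots\}$, and put $r_i=C(1+2^{i+1})$ with $C$ as in \eqref{E-Littlewood}. Let $\cI$ consist of the sets $J$ such that $|S\cap Jt^{-1}|\le r_i$ whenever $s_it\in J$. This is a class, and taking $t=e$ shows that it avoids $S$.

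For a finite $F$, put $T_i=\{t\in s_i^{-1}F:|S\cap Ft^{-1}|>r_i\}$. By \eqref{E-Littlewood} we have $r_i|T_i|\le C(|T_i|+|F|)$, that is, $|T_i|\le2^{-i-1}|F|$. The set $F\setminus\bigcup_is_iT_i$ belongs to $\cI$ and has at least $|F|/2$ elements. So $\cI$ is dense, and Lemma~\ref{L-classes} applies.
\end{proof}

If $S$ is a free basis of a subgroup, the edges $\{t,st\}$ for $s\in S$ and $t\in\Gamma$ form a forest. Hence \eqref{E-Littlewood} holds with $C=1$. For the generators of a free product of copies of $\Zb/2\Zb$ each edge is counted twice, and it holds with $C=2$.

\section{A Kazhdan Group and a Torsion Group}\label{S-groups}

In this section we prove Theorem~\ref{T-groups}.

Let $G$ be the free group of rank $2$, and let $G=G_1\supseteq G_2\supseteq\cdots$ be its Zassenhaus filtration for a prime $p$. Each $G_n$ is normal of finite index. Put $\wt(w)=(2/3)^n$ for $w\in G_n\setminus G_{n+1}$, and $\wt(e)=0$. Then
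$$\wt([v,w])\le\wt(v)\wt(w),\qquad\wt(w^p)\le\wt(w)^p.$$
For $R\subseteq G$ put $\wt(R)=\sum_{w\in R}\wt(w)$. If $1-2\cdot\frac23+\wt(R)<0$, then the quotient of $G$ by the normal closure of $R$ is a Golod-Shafarevich group. Ershov proved that every Golod-Shafarevich group has an infinite quotient with property (T) \cite[Theorem 1.1]{Ershov}. The device of forcing subgroups of small weight to be finite goes back to Golod; see \cite{EJ} for its systematic use.

\begin{proposition}\label{P-Kazhdan}
There is an infinite group with property {\rm(T)} in which every infinite subset has infinite intersection with a coset of some locally finite subgroup.
\end{proposition}

\begin{proof}
Let $Y\subseteq G$ be finite with $\wt(Y)<1$. For $N\ge2$, let $R_{Y,N}$ consist of the powers $y^{p^N}$ for $y\in Y$ and the left-normed commutators $[y_1,\dots,y_N]$ for $y_i\in Y$. Then
$$\wt(R_{Y,N})\le|Y|\wt(Y)^{p^N}+\wt(Y)^N\to0\qquad(N\to\infty).$$
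There are countably many such $Y$. So we can choose integers $N(Y)$ such that $R=\bigcup_YR_{Y,N(Y)}$ has $\wt(R)<1/3$. By Ershov's theorem, $G$ has an infinite quotient $\Gamma$ with property (T) in which all elements of $R$ are trivial. The image of each $\langle Y\rangle$ in $\Gamma$ is nilpotent and generated by finitely many torsion elements, hence finite.

Let $S\subseteq\Gamma$ be infinite, and choose a lift in $G$ of each of its elements. Among these lifts we find infinite sets $S_1\supseteq S_2\supseteq\cdots$ with $S_i$ contained in one coset of $G_{i+2}$. Pick distinct $w_i\in S_i$. Then
$$\sum_{i\ge1}\wt(w_i^{-1}w_{i+1})\le\sum_{i\ge1}(2/3)^{i+2}=8/9<1.$$
So the images of the $w_i^{-1}w_{i+1}$ generate a locally finite subgroup of $\Gamma$. The images of all the $w_i$ lie in one left coset of it.
\end{proof}

The second group is of the kind constructed by Schlage-Puchta \cite{SP} and Osin \cite{Osin}, and the count of relators in the proof comes from their work.

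\begin{proposition}\label{P-torsion}
There is a countable residually finite torsion group containing an infinite Littlewood set.
\end{proposition}

\begin{proof}
Now let $G$ be free on $x_1,x_2,\dots$, and list its elements as $w_1,w_2,\dots$. Let $L$ be the normal closure of $\{w_n^{2^n}:n\in\Nb\}$. Let $\overline L$ be the intersection of all normal subgroups which contain $L$ and whose index is a power of $2$. Then $\Gamma=G/\overline L$ is a residually finite torsion group.

For a nonempty finite $V\subseteq\Gamma$, let $\cG_V$ be the graph on $V$ with an edge $(i,v)$ from $v$ to $x_iv$ whenever both lie in $V$. Loops and multiple edges are allowed. We claim that $\cG_V$ has at most $2|V|$ edges. Taking $V=\{e,g\}$ then shows that each $g\in\Gamma$ is the image of at most four generators. So the image $S$ of $\{x_i:i\in\Nb\}$ is infinite, and taking $V=T\cup F$ gives \eqref{E-Littlewood} with $C=2$.

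Choose a finite $2$-group quotient $Q=G/N$ of $\Gamma$ into which $V$ injects. Let $\cG$ be the graph on $Q$ with an edge $(i,q)$ from $q$ to $x_iq$ for all $i\in\Nb$ and $q\in Q$. Its cycle space modulo $2$ is the $Q$-module $N/N^2$, where $N^2$ is generated by the squares in $N$. Let $R$ be the image of $L$ in this module.

The module $R$ is generated by the classes of the $w_n^{2^n}$. If $w_n$ has order less than $2^n$ in $Q$, this class is zero. Otherwise it is fixed by a subgroup of order $2^n$, so its orbit has at most $2^{-n}|Q|$ elements. Thus $\dim R\le|Q|$. Hence there is a set $\Lambda$ of at most $|Q|$ edges of $\cG$ which meets the support of every nonzero element of $R$.

The group $G/LN^2$ is residually a finite $2$-group. Indeed, a nonzero element of $N/LN^2$ lies outside some subspace of finite codimension, and we may intersect the finitely many $Q$-translates of that subspace. Therefore $\overline L\subseteq LN^2$, and every closed path in $\cG$ labeled by a word in $\overline L$ represents an element of $R$.

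For each $q\in Q$, the map $v\mapsto vq$ embeds $\cG_V$ in $\cG$. It sends each circuit to a nonzero element of $R$. So deleting from $\cG_V$ the edges sent into $\Lambda$ leaves a forest. Summed over all $q$, the number of deleted edges is at most $|\Lambda||V|\le|Q||V|$. For some $q$ we thus delete at most $|V|$ edges, and the claim follows.
\end{proof}

Locally finite groups are amenable. So Theorem~\ref{T-groups} follows from Propositions~\ref{P-Kazhdan} and \ref{P-torsion} together with Theorems~\ref{T-main} and \ref{T-tests}.

\section{An Action with Positive Naive Measure Entropy but no Proximal Pairs along a Free Set}\label{S-measure}

In this section we prove Theorem~\ref{T-measure}. Write $S=\{s_1,s_2,\dots\}$, and let $H_n$ be the subgroup generated by the $s_i^{-1}s_j$ with $i,j>n$. Let $\Gamma$ act on $\Omega=(\Zb/2\Zb)^\Gamma$ by $(gv)(t)=v(tg)$. We say that $w\in\Omega$ {\it encodes} $v\in\Omega$ if
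\begin{equation}\label{E-encode}
w(s_nht)-w(s_nt)=v(ht)-v(t)\qquad(n\in\Nb,\ h\in H_n,\ t\in\Gamma).
\end{equation}
The pairs $(v,w)$ satisfying \eqref{E-encode} form a closed invariant subgroup of $\Omega^2$.

\begin{lemma}\label{L-encode}
Every $v\in\Omega$ is encoded by some $w\in\Omega$.
\end{lemma}

\begin{proof}
The reduced word of a nontrivial element of $s_nH_ns_n^{-1}$ begins with $s_n$ and ends with $s_n^{-1}$. So these subgroups generate their free product $K\le\Gamma$. Let $s_nhs_n^{-1}$ act on $\Gamma\times\Zb/2\Zb$ by
$$(s_nt,a)\mapsto(s_nht,\ a+v(ht)-v(t)).$$
This defines an action of each free factor, and hence an action of $K$. On the first coordinate it is left multiplication, which is a free action. Take one element $u$ from each coset in $K\backslash\Gamma$. The union of the $K$-orbits of the points $(u,0)$ is the graph of a function $w$, and its invariance is \eqref{E-encode}.
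\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-measure}]
Let $I$ be the countable set of finite words over the alphabet $\Gamma$. Let $X$ consist of the $(x_\alpha)_{\alpha\in I}\in\Omega^I$ such that, for every word $\alpha$ and every letter $u$, the coordinate $x_{\alpha u}$ encodes the function $t\mapsto x_\alpha(ut)$. This is a closed subgroup, invariant under the diagonal action.

By Lemma~\ref{L-encode} and induction on the length of $\alpha$, the equivariant homomorphism $x\mapsto x_\emptyset$ maps $X$ onto $\Omega$. So the Haar measure of $X$ has the uniform Bernoulli shift on $\Omega$ as a factor. It is therefore essentially free and has naive entropy at least $\log2$.

Suppose that $\liminf_{S\ni s\to\infty}\rho(sx,sy)=0$, and put $z=x-y$. Then $s_jz\to0$ as $j\to\infty$ in some infinite set $N\subseteq\Nb$. Fix $\alpha\in I$ and $u\in\Gamma$, and put $v(t)=z_\alpha(ut)$ and $w=z_{\alpha u}$. For each $g\in\Gamma$ we have $v(gs_j)=w(gs_j)=0$ for all large $j\in N$. Choose $n\in N$ with $w(s_n)=0$. For $j>n$, equation \eqref{E-encode} with $t=e$ and $h=s_{n+1}^{-1}s_j$ reads
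$$w(s_ns_{n+1}^{-1}s_j)=v(s_{n+1}^{-1}s_j)-v(e).$$
Taking $j\in N$ large, we get $z_\alpha(u)=v(e)=0$. As $\alpha$ and $u$ are arbitrary, $x=y$.
\end{proof}

\end{document}
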